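# The lowest saddle for non-sequential multiple ionization in strong fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the saddles through which all $N$ electrons of a classical atom can escape together in a static field $F$. For three electrons we prove that the triangular saddle lies below every other stationary configuration. For many electrons the ring that generalizes the triangle ceases to exist. We show that saddles nevertheless exist for all large $N$, and that the lowest one has energy $-\frac{8}{3\pi}N^{3/2}F^{1/2}$, with a relative error that decays as a power of $N$. Its electrons fill a curved cap whose shape and charge density are obtained in closed form. No symmetry of the configurations is assumed.

## I. Introduction

In the rescattering picture of multiple ionization [1,2], a returning electron leaves the atom in a highly excited state that decays within a fraction of a field cycle. Sacha and Eckhardt proposed that simultaneous escape from this state proceeds near stationary points of the potential in the frozen field [3,4]. For three electrons they found a triangular and a planar saddle, the triangle being the lower of the two [4]. Its geometry underlies later quantum models of triple ionization [5].

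The most extensive study of these saddles that we know is a Newton–Raphson search for up to eight electrons [6]. It finds 26 configurations for $N=8$, and, as its authors point out, it cannot certify that none was missed. The symmetric ring is no longer lowest for $N\ge6$ and does not exist for $N\ge473$ (this corrects the limit of 13 quoted in [4]). These results leave open whether any saddle exists for large $N$, and what the lowest one looks like.

Our aim is to determine the lowest saddle among all stationary configurations, exactly for $N=3$ and asymptotically for large $N$. Several ingredients come from elsewhere. The multiplier used for $N=3$ is Lieb's [7]. The cap is a three-dimensional analogue of the S-curves of Stahl, Gonchar and Rakhmanov [8]. Potentials branched along a circle go back to Sommerfeld and Hobson [9], and recent examples of such two-valued harmonic functions appear in [10]. Smeared charges and the stress tensor are used as in the mean-field theory of Coulomb systems [11]. The main new step is a vector field whose virial identity gives a sharp bound for every stationary configuration.

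In section II we state the results, treat the triangle and construct the cap. In section III we prove the asymptotic statements and compare with the energies of [6]. Section IV contains the conclusions.

## II. Pathways to non-sequential multiple ionization

As in [4,6], the nucleus is fixed and has charge $N$. In atomic units the potential energy is
$$V=-\sum_i\frac N{r_i}+\sum_{i<j}\frac1{r_{ij}}-F\sum_i z_i .\tag{1}$$
A *stationary configuration* is a critical point of $V$. Since $V$ is harmonic, every such point is a saddle.

**Theorem 1.** *For $N=3$ every stationary configuration has $V\ge-2\cdot6^{3/4}F^{1/2}$. Equality holds only for the $C_{3v}$ triangle of [4].*

For general $N$ we put $\mathbf r_i=\sqrt{N/F}\,x_i$. Then $V=N^{3/2}F^{1/2}J_N$, where
$$J_N=\frac1N\sum_i q(x_i)+\frac1{N^2}\sum_{i<j}\frac1{|x_i-x_j|},\qquad q(x)=-\frac1{|x|}-z .\tag{2}$$

**Theorem 2.** *Let $J_*=-8/(3\pi)$. There are constants $\gamma>0$ and $C$ such that the following hold.*

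*(a) For every $N$, every stationary configuration has $J_N\ge J_*-CN^{-\gamma}$.*

*(b) For every sufficiently large $N$ there is a stationary configuration with $J_N\le J_*+CN^{-1/9}$.*

*(c) If $N\to\infty$ and $J_N\to J_*$ along a sequence of stationary configurations, then $N^{-1}\sum_i\delta_{x_i}$ converges weakly to the distribution $\mu$ of Eq. (9).*

Below, $c$ and $C$ are positive constants independent of $N$, and $f\asymp g$ means $cg\le f\le Cg$. A point $x$ has spherical coordinates $(r,\theta,\varphi)$, distance $\rho$ from the axis, and direction $\hat x$. We write
$$m(x)=\min(1,r),\qquad M=\max(m(x),m(y)),$$
$$U^\sigma(x)=\int\frac{d\sigma(y)}{|x-y|},\qquad I(\sigma)=\int U^\sigma d\sigma .$$

### A. The triangular configuration

We prove Theorem 1. By scaling we may take $F=1$, and the equilibrium equations are
$$\frac{3\mathbf r_i}{r_i^3}-\hat z=\sum_{j\ne i}\frac{\mathbf r_i-\mathbf r_j}{r_{ij}^3}.\tag{3}$$
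Multiply by $\mathbf r_i$, by $\hat z$ and by $r_i\mathbf r_i$ in turn, and sum over $i$. With $\zeta=\sum z_i$ this gives
$$V=-2\zeta,\qquad \sum_i\frac{z_i}{r_i^3}=1,\qquad \sum_i r_iz_i+\sum_{i<j}\kappa_{ij}=9,\tag{4}$$
$$\kappa_{ij}=\frac{(r_i+r_j)\,[r_{ij}^2+(r_i-r_j)^2]}{2r_{ij}^3}\ge\frac12 .$$
Suppose that $\zeta\ge\zeta_0=6^{3/4}$. We must show that the configuration is the triangle.

First we bound the radii. By (3), an electron with the largest $z$ has $z/r^3\ge1/3$. It therefore has $\zeta_0/3\le z\le\sqrt3$. Hence all $z_i\ge\zeta_0-2\sqrt3>0.369$. The other two electrons have $z/r^3\le2/3$ by (4), so all $r_i>0.82$.

The last identity in (4) gives $r_iz_i\le\frac{15}2-\frac12(\zeta_0-z_i)^2$. Thus
$$r_i\le\zeta_0-\frac{z_i}2+\frac{15-\zeta_0^2}{2z_i}<4.1,$$
and any two radii differ by less than a factor of 5.

Next let $d=d_{ij}$ be the distance between the unit vectors $\hat r_i$ and $\hat r_j$. We claim that
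$$\kappa_{ij}\ge(3-d^2)/2 .\tag{5}$$
Scale so that $r_i+r_j=2$, and put $t=(r_i-r_j)^2\le16/9$. Then $\kappa_{ij}=(y+t)/y^{3/2}$ with $y=t+(1-t/4)d^2$. For $d=0$ this is $2/\sqrt t\ge3/2$.

For fixed $0<d<\sqrt3$, the function $y+t-\frac12(3-d^2)y^{3/2}$ is concave in $t$, so it suffices to check the endpoints. At $t=0$, (5) reads $1/d+d^2/2\ge3/2$, which holds with equality only at $d=1$. At $t=16/9$, $\kappa_{ij}$ is convex in $d^2$, with value $3/2$ and slope $-15/32$ at $d=0$. For $d\ge\sqrt3$ the claim is trivial. This proves (5).

Finally let $\Gamma=\sum\cos\theta_i$. Since $\sum_{i<j}d_{ij}^2=9-|\sum\hat r_i|^2\le9-\Gamma^2$, Eq. (5) gives $\sum\kappa_{ij}\ge\Gamma^2/2$. All $\cos\theta_i$ are positive, so the Cauchy–Schwarz inequality and (4) yield
$$\zeta^2\le\Gamma\sum_i r_iz_i\le\Gamma\,(9-\Gamma^2/2)\le6\sqrt6=\zeta_0^2 .$$
Equality holds throughout. Therefore the $r_i$ are equal, all $d_{ij}=1$, and $\sum\hat r_i$ is parallel to the field. This is the triangle. ∎

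### B. The cap

Define oblate spheroidal coordinates $\xi\in\mathbb R$ and $\eta\ge0$ by $(\xi+i\eta)^2=r^2-1+2iz$. They are smooth off the set $\Pi=\{z=0,\ r\ge1\}$, on which $\eta=0$. We call the edge of $\Pi$ the *rim*. Put
$$\Lambda=\xi^2+\eta^2,\qquad s^2=1+\xi^2=r^2+\eta^2,$$
$$\alpha=\arctan\xi,\qquad\beta=\arctan(\eta/r),\qquad k_\pm(t)=(2t\pm\sin2t)/\pi .$$
The basic function is
$$v=\frac2\pi\Big(\eta+z\alpha-\frac\beta r\Big)=z\,k_+(\alpha)-\frac{k_-(\beta)}r .\tag{6}$$
From $\Lambda\nabla\xi=\xi x+\eta\hat z$ and $\Lambda\nabla\eta=\xi\hat z-\eta x$ we get
$$\nabla\alpha=\frac{\xi x+\eta\hat z}{s^2\Lambda},\qquad\nabla\beta=\frac{r^2\xi\hat z-\eta(1+2\xi^2)x}{rs^2\Lambda}.$$
It follows that
$$\nabla v=P\hat z+R\hat x,\qquad P=k_+(\alpha),\quad R=k_+(\beta)/r^2,\tag{7}$$
$$D^2v=\frac Rr(1-3\hat x\hat x)+\frac4{\pi s^4\Lambda}\Big[\eta\,\hat z\hat z+\xi(\hat zx+x\hat z)-\eta(1+2\xi^2)\hat x\hat x\Big].\tag{8}$$
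The trace of (8) vanishes because $z=\xi\eta$. So $v$ is harmonic away from $\Pi$ and the nucleus.

Let $w=|\nabla v|$, and let $h$ be the distance to the rim. The formulas give the following properties.

1. Near the nucleus $v=-1/r+g$, with $g$ smooth and $g(0)=4/\pi$.
2. At infinity $v=|z|+O(r^{-2})$, $w\to1$ and $D^2v=O(r^{-4})$.
3. Near the rim $\Lambda\asymp h$, $w\asymp h^{1/2}$, $v=O(h^{3/2})$ and $D^2v=O(h^{-1/2})$. Elsewhere $w>0$.
4. The function $v$ is even in $z$, zero on $\Pi$ and negative on the open unit disc. For $z>0$ it increases strictly with $z$.

Consequently $v=0$ defines a graph over the unit disc in $z>0$. Together with the rim, this graph is the **cap** $S$. Its apex solves $\arctan(1/z)=z(1+z\arctan z)$, so $z\approx0.69$. The cap and its mirror image enclose a lens $L$ around the nucleus, in which $v<0$. Let $O_\pm$ be the parts of $\{\pm z>0\}$ outside $\bar L$.

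Set $u=-v$ in $O_+$ and $u=v$ elsewhere. By reflection, $u$ is harmonic across the interior of $\Pi$. Near $S$ it equals $-|v|$, and its gradient is bounded at the rim. Properties 1 and 2 and Liouville's theorem then give
$$u=q+U^\mu,\qquad d\mu=\frac{w}{2\pi}\,dS\ \text{ on }S.\tag{9}$$
Thus $u$ is the total potential when the electronic charge is spread over the cap. It vanishes on $S$, and the forces on the two sides of $S$ cancel.

Expanding (6) along the positive axis gives $U^\mu=1/z+4/(3\pi z^2)+\dots$. Hence $\mu$ has mass one and $\int z\,d\mu=4/(3\pi)$. Property 1 gives $\int r^{-1}d\mu=4/\pi$. Since $u=0$ on $S$, we have $I(\mu)=-\int q\,d\mu=16/(3\pi)$. The continuum energy $J(\sigma)=\int q\,d\sigma+\frac12I(\sigma)$ therefore satisfies
$$J(\mu)=-\tfrac12I(\mu)=J_*.\tag{10}$$

### C. Displacements away from the cap

Define
$$Y=v\nabla v/w^2\ \text{ in }L\cup O_+,\qquad Y=0\ \text{ elsewhere},\qquad X=x+Y .$$
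The field $Y$ is continuous, vanishes on $S$, and satisfies
$$u-Y\cdot\nabla u=\max(u,0).\tag{11}$$
In $L\cup O_+$ let $n=\nabla v/w$ and $H=vD^2v/w^2$. Then $DY=nn+H-2n(Hn)$. By properties 2 and 3, $H$ is bounded away from the nucleus. By property 1, $X=g(0)\,rx+O(r^3)$ near the nucleus, with derivative $O(r)$. So $X$ is Lipschitz, with $|DX|\le Cm$.

Let $\tau$ be the unit vector normal to $n$ in the meridian plane. The matrix $H$ is traceless and axially symmetric. In the frame $(n,\tau,\hat\varphi)$ we therefore have
$$(DX)_{\rm sym}=\mathrm{diag}(a+b,\,a,\,b),\qquad a=1+H_{\tau\tau},\quad b=1+H_{\varphi\varphi},$$
$$A:=(\mathrm{div}X)\,1-2(DX)_{\rm sym}=\mathrm{diag}(0,\,2b,\,2a).\tag{12}$$
In $O_-$, both $DX$ and $A$ are the identity.

**Lemma 1.** *In $L\cup O_+$ we have $a,b\ge cm$.*

*Proof.* By symmetry take $z\ge0$. Then $\xi,P,R\ge0$ and $w^2=P^2+R^2+2PR\cos\theta$. Orient $\tau$ so that $w\,\tau\cdot\hat z=-R\sin\theta$ and $w\,\tau\cdot\hat x=P\sin\theta$. Equation (8) gives $v_{\varphi\varphi}=R/r$ and
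$$w^2v_{\tau\tau}=\frac Rr(w^2-3P^2\sin^2\theta)+\frac{4\sin^2\theta}{\pi s^4\Lambda}\Big[\eta R^2-2\xi rPR-\eta(1+2\xi^2)P^2\Big].\tag{13}$$

*In $L$.* Put $\chi=k_-(\beta)/k_+(\beta)$. By (6), $|v|\le\chi rR$. Since $w\ge R$, this gives $b\ge1-\chi$.

From (13) and $\Lambda\ge\eta^2$ we get $v_{\tau\tau}\le R/r+4/(\pi s^4\eta)$. Using $r=s\cos\beta$, $\eta=s\sin\beta$, $s\ge1$ and $1-\chi=4\sin\beta\cos\beta/(\pi k_+(\beta))$, we obtain
$$|v|\,v_{\tau\tau}/w^2\le\chi+(1-\chi)\,\chi\cot^2\beta .$$
Now $\chi=\int_0^\beta\sin^2t\,dt\big/\int_0^\beta\cos^2t\,dt$ is a mean of $\tan^2t$ with a decreasing weight. Hence $\chi\le\beta^{-1}\int_0^\beta\tan^2t\,dt\le\frac13\tan^2\beta$, the last step by convexity of the tangent. Therefore $a\ge\frac23(1-\chi)$. Finally $1-\chi\ge\sin2\beta/(2\beta)\ge2r/(\pi s)\ge cm$, because $L$ is bounded.

*In $O_+$.* Here $0<v\le zP$, so $b\ge1$. Dropping the favourable terms in (13) gives
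$$-vw^2v_{\tau\tau}\le2P^3R\cos\theta+\frac{4zP}{\pi s^4\Lambda}\Big[2\xi rPR+\eta(1+2\xi^2)P^2\Big].$$
Since $2\beta\ge\sin2\beta$, we have $4\eta/(\pi s^2)\le rR$. Also $\xi^2r^2\le s^2\Lambda$ and $rz\le s^2\Lambda/2$. The two bracketed terms thus contribute at most $2P^2R^2$ and $P^3R(\frac12+2\cos\theta)$, respectively. As $w^4\ge(P^2+R^2)^2+4P^3R\cos\theta$, we conclude that
$$aw^4\ge P^4+R^4-\tfrac12P^3R\ge\tfrac12(P^4+R^4)\ge w^4/16 .\qquad∎$$

Now introduce the kernel
$$K(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}.$$
The mean of $m$ over the segment from $x$ to $y$ is comparable to $M$. Integrating $DX$ along this segment gives
$$K\asymp\frac M{|x-y|},\qquad|\nabla K|\le\frac{CM}{|x-y|^2}.\tag{14}$$
For a smooth, compactly supported charge $\sigma$, Poisson's equation and an integration by parts give
$$K[\sigma]:=\iint K\,d\sigma\,d\sigma=-2\int X\cdot\nabla U^\sigma d\sigma=\frac1{4\pi}\int\nabla U^\sigma\cdot A\nabla U^\sigma\,d^3x\ge0 .\tag{15}$$
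By mollification, the equality of the outer expressions extends to the bounded volume and surface densities used below.

## III. Saddle energies

### A. Lower bound

Let $\nu=N^{-1}\sum\delta_{x_i}$ for an arbitrary configuration, and let $K^\mu(x)=\int K(x,y)\,d\mu(y)$. Because $Y=0$ on $S$, we have $K[\mu]=I(\mu)$ and $K^\mu=U^\mu-Y\cdot\nabla U^\mu$. By (11),
$$q-Y\cdot\nabla q=\max(u,0)-K^\mu .$$
The function $K^\mu$ is bounded and Lipschitz, as the first formula shows away from $S$ and the second shows near $S$. Differentiating (2) now gives
$$J_N-\sum_iY(x_i)\cdot\nabla_iJ_N\ \ge\ -\int K^\mu d\nu+\frac1{2N^2}\sum_{i\ne j}K(x_i,x_j).\tag{16}$$

To apply (15) we have to smear the charges without increasing the pair sum. For $\delta\le1/4$, spread each charge uniformly over the ball of radius $\delta\,m(x_i)$ around it. Call the resulting measure $\nu_\delta$ and the averaged kernel $K_\delta$.

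Put $\varrho=|x-y|/M$. By (14), $K\ge c/\varrho$ and $K_\delta\le C/\delta$, the latter also for $x=y$. For $\delta\le\varrho/4$ we have in addition $|K_\delta-K|\le C\delta/\varrho^2$. Hence there is a constant $C_0$ with
$$K_\delta\le K\,\big[\mathbf 1_{\delta\le\varrho}+C_0\min(\delta/\varrho,\varrho/\delta)\big].\tag{17}$$
Fix $0<\lambda\le\min(\frac12,\frac1{3C_0})$, and put $\gamma=\lambda/2$ and $\delta_0=N^{-1/2}/4$. We average over $\delta\ge\delta_0$ with the probability density $W(\delta)=\lambda\delta_0^\lambda\delta^{-1-\lambda}$.

If $\varrho\ge\delta_0$, the mean of the bracket in (17) is at most $1-(1-3C_0\lambda)(\delta_0/\varrho)^\lambda\le1$. If $\varrho<\delta_0$, it is at most $C_0\lambda\le1$. Therefore $\int_{\delta_0}^{1/4}K_\delta W\,d\delta\le K$, and
$$\frac1{N^2}\sum_{i\ne j}K(x_i,x_j)\ge\int_{\delta_0}^{1/4}\Big(K[\nu_\delta]-\frac C{N\delta}\Big)W\,d\delta .$$
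Expanding around $\mu$ and using (10), we have
$$\tfrac12K[\nu_\delta]\ge\tfrac12K[\nu_\delta-\mu]+\int K^\mu d\nu+J_*-C\delta .$$
The omitted range $\delta>1/4$ has weight $N^{-\gamma}$. The terms $\delta$ and $1/(N\delta)$ integrate to $O(N^{-\gamma})$. Thus every configuration satisfies
$$J_N-\sum_iY(x_i)\cdot\nabla_iJ_N\ \ge\ J_*-CN^{-\gamma}+\frac12\int_{\delta_0}^{1/4}K[\nu_\delta-\mu]\,W\,d\delta .\tag{18}$$
At a stationary configuration the sum on the left vanishes. The integral is non-negative by (15). This proves Theorem 2(a). ∎

### B. Positions of the electrons

Suppose that $J_N\to J_*$ along stationary configurations. The interval $[\delta_0,N^{-1/4}]$ has weight tending to one. By (18) we can therefore choose $\delta\to0$ such that $K[\nu_\delta-\mu]\to0$.

Let $\bar\nu$ be a vague limit of a subsequence of the measures $\nu$, and hence of $\nu_\delta$. Put $f=U^{\bar\nu}-U^\mu$. Then $\nabla U^{\nu_\delta-\mu}\to\nabla f$ in $L^1_{\rm loc}$, so (15) implies $A\nabla f=0$ almost everywhere.

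In $O_-$ this makes $f$ constant. In $O_+$, by (12) and Lemma 1, it makes $f$ a function of $v$ alone, since the level sets of $v$ there are graphs over the whole plane. These sets are unbounded, and local averages of $f$ vanish at infinity. Hence $f=0$ in $O_+\cup O_-$.

Superharmonic functions are approximately continuous, so $U^{\bar\nu}=U^\mu$ on $S$ away from the rim. The domination principle [12] states that if $\mu$ has finite energy and $U^\mu\le U^{\bar\nu}$ holds $\mu$-almost everywhere, then it holds everywhere. Thus $f\ge0$.

On the connected set $\mathbb R^3\setminus S$, the function $f$ is superharmonic, non-negative and zero on an open subset. It therefore vanishes identically, and $\bar\nu=\mu$. No mass is lost in the limit, so the convergence is weak. This proves Theorem 2(c). ∎

### C. Escape along field lines

We now construct $N$ escape routes along which the energy never much exceeds $J_*$, wherever the electrons are placed on them.

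For $z>0$, let $2\pi\psi(x)$ be the flux of $\nabla v$ through the part of the sphere of radius $r$ with polar angle below $\theta$. This stream function is constant on the field lines of $v$, and $|\nabla\psi|=\rho w$. Label the lines by
$$p=\sqrt{2\psi}\,(\cos\varphi,\sin\varphi).$$
The flux through a bundle of lines then equals the area of its labels.

By property 1, one line leaves the nucleus in each direction $\omega$ of the open upper hemisphere. The map $\omega\mapsto p$ is the bi-Lipschitz equal-area projection onto the disc $B=\{|p|<\sqrt2\}$. Along such a line $z$ increases and $v$ runs through all real values. Write $x(p,t)$ for the point at which $v=t$. There $u=-|t|$.

These lines carry flux $2\pi$, which is the whole flux through $S$. Hence $p\mapsto x(p,0)$ maps the uniform probability on $B$ to $\mu$.

**Lemma 2.** *For points $x,y$ on these lines,*
$$|x-y|\ge cM\,|p(x)-p(y)|,\tag{19}$$
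$$|x-y|\le CM\,|p(x)-p(y)|^{2/3}\quad\text{if }v(x)=v(y).\tag{20}$$

*Proof.* Properties 1–3 give $w\asymp\min(1,h^{1/2})/m^2$. For $\theta\le\pi/4$ we have $\partial_rv\ge w/\sqrt2$, and $\partial_rv\ge0$ throughout $z>0$. Integration over spheres gives $\psi\asymp\rho^2/m^2$, that is, $|p|\asymp\rho/m$.

So the azimuthal derivative of $p$ has size $\asymp1/m$, and the meridional one has size $\rho w/|p|\asymp mw\le C/m$. If $|x-y|<M/2$, integration along the segment gives (19). Otherwise (19) follows from the boundedness of $B$.

On a level set $v=t$ we have $m\asymp1/\max(1,-t)$. Join $x$ to $y$ within this set by an azimuthal arc at the smaller $|p|$ and a meridional arc. The first has length at most $CM|p(x)-p(y)|$. Along the second, of length $\ell$,
$$|p(x)-p(y)|\ge\frac cM\int\min(1,h^{1/2})\,d\ell .$$
The integral is at least $c\min(e,e^{3/2})$, where $e$ is the distance between the endpoints of the arc. It is at least $ce$ when $M$ is small, since the arc then stays away from the rim. This gives (20). ∎

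Divide $B$ into $N$ cells of equal area and diameter at most $CN^{-1/2}$. This can be done so that the cells contain points $p_i$ at mutual distances at least $cN^{-1/2}$ [13]. For $\mathbf t\in\mathbb R^N$ place the electrons at $x_i=x(p_i,t_i)$.

**Lemma 3.** *For large $N$ these configurations satisfy $J_N\le J_*+CN^{-1/9}$ for all $\mathbf t$. Moreover $J_N\to-\infty$ as $|\mathbf t|\to\infty$.*

*Proof.* Let $t(p)=t_i$ on cell $i$. Let $\sigma$ be the image of the uniform probability on $B$ under $p\mapsto x(p,t(p))$. It has finite energy by (19). We first bound $J(\sigma)$ in two ways, and then compare it with $J_N$.

*First bound.* Let $T$ be the mean of $|t(p)|$. By (9) and (10),
$$J(\sigma)=J_*-T+\tfrac12I(\sigma-\mu).$$
The volume element is $d^2p\,dt/w^2$. For smooth $f$, the Cauchy–Schwarz inequality therefore gives
$$\Big|\int f\,d(\sigma-\mu)\Big|^2=\Big|\frac1{2\pi}\int_Bd^2p\int_0^{t(p)}\frac{\nabla f\cdot\nabla v}{w^2}\,dt\Big|^2\le\frac T{2\pi}\int|\nabla f|^2d^3x .$$
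Letting $f$ approximate $U^{\sigma-\mu}$ yields $I(\sigma-\mu)\le2T$. Hence $J(\sigma)\le J_*$.

*Second bound.* Let $G=\int(1/r+z)\,d\sigma$ and fix a small $\epsilon$. By (19), pairs with $|\omega-\omega'|<\epsilon$ contribute at most $C\epsilon(1+G)$ to $I(\sigma)$.

Since $\hat x\to\omega$ uniformly at the nucleus, there is a small ball in which the other pairs obey
$$\frac1{|x-y|}\le\frac{|x|^{-1}+|y|^{-1}}{2|\hat x-\hat y|}\le(1+\epsilon)\,\frac{|x|^{-1}+|y|^{-1}}{2|\omega-\omega'|}.$$
The mean of $1/|\omega-\omega'|$ over $\omega'$ is 1 on the sphere and at least $1/2$ on the lower hemisphere. On the upper hemisphere it is therefore at most $3/2$. Pairs with a member outside the ball contribute a bounded amount, again by (19). For small $\epsilon$ we obtain $I(\sigma)\le\frac74G+C$, and so $J(\sigma)\le C-G/8$.

*Comparison.* Write $m_i=m(x_i)$. By (20), the part of $\sigma$ from cell $i$ lies within $CN^{-1/3}m_i$ of $x_i$. Replacing $q(x_i)$ by its cell average thus costs at most $CN^{-1/3}/m_i$.

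If $|p_i-p_j|\ge N^{-1/9}$, then by (19) the pair energy $1/|x_i-x_j|$ exceeds its cell average by at most $CN^{-1/3+2/9}/m_i$. For fixed $i$, the remaining pair energies sum to at most $CN^{8/9}/m_i$, by (19) and the spacing of the labels. Since $N^{-1}\sum1/m_i\le C(1+G)$,
$$J_N\le\min(J_*,\,C-G/8)+CN^{-1/9}(1+G).$$
Both claims follow, because $G\to\infty$ as $|\mathbf t|\to\infty$. ∎

### D. Existence of the saddle

A min–max argument will turn these routes into a stationary configuration, provided that no group of electrons collapses onto the nucleus. The next estimate shows that such a group would have to be large.

**Lemma 4.** *If $n\ge1$ electrons are in equilibrium around a nucleus of charge $Z$ without external field, then $Z\le Cn\log(2n)$.*

*Proof.* Among all balls with centre $y$ and radius $|y|/10$, choose one containing the largest number $k$ of electrons. Rescale so that $|y|=1$. By a covering argument, at most $Ck$ electrons lie within distance $1/2$ of $y$.

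Apply the weak-type Hardy–Littlewood maximal inequality to their distances from $y$. It provides a sphere around $y$, with radius between $1/10$ and $1/5$, such that for every $\epsilon>0$ at most $Ck\epsilon$ of these electrons are within $\epsilon$ of it. The $l$-th closest is then at distance at least $l/(Ck)$ from the sphere.

The nucleus exerts a total force of at least $cZk$ on the electrons inside this sphere. The electrons outside it exert a total force of at most
$$Ckn+Ck^2\sum_{l,l'\le n}(l+l')^{-2}\le Ckn\log(2n).$$
The two forces must balance. ∎

*Proof of Theorem 2(b).* Take a cube $|t_i|\le t_0$ so large that $J_N<-3$ on its boundary, and that electron $i$ is inside the unit sphere at $t_i=-t_0$ and outside it at $t_i=t_0$. Consider all continuous maps of the cube into configuration space that agree on the boundary with the family of Lemma 3. Let $c_N$ be the infimum over these maps of $\max J_N$.

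By the Poincaré–Miranda theorem, every such map has a point at which all $|x_i|=1$. There $J_N\ge-2$. Together with Lemma 3 this gives
$$-2\le c_N\le J_*+CN^{-1/9}<0.\tag{21}$$
The metric $\sum|dx_i|^2/m(x_i)^2$ is complete on $(\mathbb R^3\setminus\{0\})^N$. Cutting $J_N$ off smoothly at positive values removes its singularities at electron collisions. Since $c_N$ exceeds the boundary values, the min–max principle [14] supplies a sequence of configurations with
$$J_N\to c_N,\qquad m(x_i)\,|\nabla_iJ_N|\to0\quad\text{for all }i .$$
Pass to a subsequence along which each $x_i$ converges or tends to infinity.

No electron tends to infinity, since the gradients of all that do would add up to a non-zero multiple of $\hat z$ in the limit. No two tend to the same point $y\ne0$. Indeed, the sum of $(x_i-y)\cdot\nabla_iJ_N$ over such a cluster tends to zero, yet up to $o(1)$ it equals minus the diverging mutual energy of the cluster.

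Suppose that $n\ge1$ electrons tend to the nucleus. Rescale by $\min|x_i|$ and retain the electrons that stay bounded along a further subsequence. The argument just given excludes collisions among them. They therefore converge to a field-free equilibrium of at most $n$ electrons with $Z=N$. Lemma 4 gives $n\ge cN/\log N$.

Summing $x_i\cdot\nabla_iJ_N$ over the $n$ collapsing electrons shows that their Coulomb energy with each other and with the nucleus tends to zero. The other electrons converge to a stationary configuration of (1) with $N$ replaced by $N-n$, and they carry the whole limiting energy. Part (a), applied to $N-n$ electrons, then gives
$$c_N\ge J_*(1-n/N)^{3/2}-CN^{-\gamma}\ge J_*+c/\log N-CN^{-\gamma}.$$
For large $N$ this contradicts (21). Hence $n=0$, and the limit is a stationary configuration with energy $c_N$. ∎

### E. Comparison with earlier calculations

The last row of the table subtracts our leading term from the lowest energies $E_N$ reported in [6] for $F=1$.

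| $N$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $-E_N$ | 4.5590 | 7.6673 | 11.1059 | 14.8004 | 18.8975 | 23.1867 | 27.6592 |
| $(J_*N^{3/2}-E_N)/N$ | 1.079 | 1.086 | 1.079 | 1.062 | 1.070 | 1.067 | 1.057 |

The remainder per electron is almost constant. This suggests that the true correction is of order $NF^{1/2}$, which is smaller than the error we have proved. The curved shape also agrees with the finding of [6] that an electron on the axis sits further downfield than the ring around it.

## IV. Conclusion

We have shown that the triangle is the lowest of all saddles for triple ionization. For many electrons, saddles persist after the ring has disappeared, and the lowest has energy
$$E_N=-\frac8{3\pi}N^{3/2}F^{1/2}\,\big[1+O(N^{-\gamma'})\big],\qquad\gamma'=\min(\gamma,1/9).$$
Its electrons fill the cap $S$ with density (9). The rim lies in the plane of the nucleus, at the distance $\sqrt{N/F}$ of the one-electron Stark saddle.

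The same energy is a threshold for simultaneous passage. Since $Y$ vanishes on the surface of the lens, (18) shows that all electrons can be on that surface at once only if $J_N\ge J_*-CN^{-\gamma}$. Conversely, every closed surface around the nucleus meets each of the $N$ field lines of Lemma 3. It therefore carries a configuration with $J_N\le J_*+CN^{-1/9}$.

We have ordered the saddles by energy only. Their Wannier exponents, which also enter the cross sections, are not treated here. We have not classified the higher saddles, nor made explicit the value of $N$ beyond which Theorem 2(b) applies.
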